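\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}

\title[A short proof of optimal path and cycle decompositions]{A short proof of optimal path and cycle decompositions of dense quasirandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\gnp}{G_{n,p}}
\newcommand{\sm}{\setminus}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\begin{abstract}
Let $0<p<1$ be constant. Glock, K\"uhn and Osthus showed that a.a.s.\ the random graph $G\sim\gnp$ has decompositions into
\begin{itemize}
\item[(i)] $\lfloor\Delta(G)/2\rfloor$ cycles and a matching with $\odd(G)/2$ edges,
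\item[(ii)] $\max\{\odd(G)/2,\lceil\Delta(G)/2\rceil\}$ paths,
\item[(iii)] $\lceil\Delta(G)/2\rceil$ linear forests,
\end{itemize}
where $\odd(G)$ counts the vertices of odd degree. Their proof rests on the K\"uhn--Osthus theorem on Hamilton decompositions of robust expanders. We give a short elementary proof of (i)--(iii), and of their quasirandom versions, which does not use that theorem. The main point is that there is a fixed $5$-regular graph whose union with any perfect matching on its vertex set splits into three Hamilton cycles.
\end{abstract}

\maketitle

\section{Introduction}

How many paths or cycles are needed to partition the edges of a graph? Classical conjectures of Erd\H{o}s and Gallai, of Gallai, of Haj\'os, and of Akiyama, Exoo and Harary address versions of this question. Glock, K\"uhn and Osthus~\cite{GKO}, to whom we refer for the history, obtained exact answers for dense random graphs. The purpose of this paper is to prove their results from first principles.

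\subsection{Decompositions of random graphs}

Kor\'andi, Krivelevich and Sudakov~\cite{KKS} determined asymptotically how many cycles and edges are needed to decompose $\gnp$. For constant $p$, the main theorem of~\cite{GKO} gives the exact number. It does the same for paths and for \emph{linear forests}, that is, vertex-disjoint unions of paths. Write $\odd(G)$ for the number of vertices of odd degree in $G$.

\begin{theorem}[Glock, K\"uhn, Osthus~\cite{GKO}]\label{thm:gnp}
For every constant $0<p<1$, a.a.s.\ the edges of $G\sim\gnp$ can be partitioned in each of the following ways:
\begin{itemize}
\item[(i)] into $\lfloor\Delta(G)/2\rfloor$ cycles and a matching with $\odd(G)/2$ edges;
\item[(ii)] into $\max\{\odd(G)/2,\lceil\Delta(G)/2\rceil\}$ paths;
\item[(iii)] into $\lceil\Delta(G)/2\rceil$ linear forests.
\end{itemize}
\end{theorem}

Considering the odd degree vertices and a vertex of maximum degree shows that none of these numbers can be reduced.

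Part (iii) can also be approached through optimal Hamilton covers~\cite{HKLO}, and is now known for a much wider range of $p$ (see Dragani\'c and Krivelevich~\cite{DK}). Lin and Yang~\cite{LY} proved the analogue of (ii) for sparse random graphs. For constant $p$, however, we know of no earlier proof of Theorem~\ref{thm:gnp} which avoids the theorem of K\"uhn and Osthus~\cite{KO13,KO14} that dense regular robust expanders of even degree have Hamilton decompositions. The proof of that theorem takes over eighty pages and uses Szemer\'edi's regularity lemma.

Our proof uses only the theorems of Hall and K\H{o}nig, Hoeffding's inequality, and the classical fact that a.a.s.\ $\gnp$ has just one vertex of maximum degree.

\subsection{Dense quasirandom graphs}

The same proof gives the quasirandom versions of Theorem~\ref{thm:gnp}, namely Theorems~1.4 and~5.1 of~\cite{GKO}. As in that paper, an $n$-vertex graph is \emph{lower-$(p,\eps)$-regular} if any two disjoint sets $S,T$ of at least $\eps n$ vertices are joined by at least $(p-\eps)|S||T|$ edges. Put $\Delta^*(G):=\Delta(G)$ if only one vertex of $G$ has maximum degree, and $\Delta^*(G):=\Delta(G)+1$ otherwise.

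\begin{theorem}[Glock, K\"uhn, Osthus~\cite{GKO}]\label{thm:quasi}
Given $0<p<1$, there are $\eps,\eta>0$ and $n_0$ such that every simple lower-$(p,\eps)$-regular graph $G$ on $n\ge n_0$ vertices with $\Delta(G)-\delta(G)\le\eta n$ has a decomposition
\begin{itemize}
\item[(i)] into $\Delta(G)/2$ cycles, provided that all its degrees are even;
\item[(ii)] into $\max\{\odd(G)/2,\lceil\Delta^*(G)/2\rceil\}$ paths;
\item[(iii)] into $\lceil\Delta^*(G)/2\rceil$ linear forests.
\end{itemize}
\end{theorem}

The difficulty lies in the regular case of (i), which asks for a Hamilton decomposition. Our new ingredient concerns the $5$-regular graph $C_m[K_2]$, obtained from a cycle by replacing each vertex with two adjacent twins:
\begin{quote}
\emph{Adding any perfect matching to $C_m[K_2]$ gives a graph which splits into three Hamilton cycles.}
\end{quote}
This takes a few lines to prove (Lemma~\ref{lem:absorb}). Given a regular quasirandom graph of even degree, we set aside $k$ spanning copies of $C_m[K_2]$ and remove Hamilton cycles until the rest is $k$-regular. We then split the rest into $k$ perfect matchings and give one to each copy. So an exact Hamilton decomposition follows from an approximate one and a $1$-factorization, both of which are easy to find.

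We borrow the following ideas. The general plan of reserving a graph which absorbs the leftover of an approximate decomposition is that of~\cite{KO13}. The switching in Lemma~\ref{lem:absorb} is the usual proof of Kotzig's theorem on alternating Euler tours~\cite{Ko}. Graphs which complete any matching to one Hamilton cycle have been studied as pairing-Hamiltonian graphs (see~\cite{Fi,Ro}) and as the Hamilton routers of Bowtell, Montgomery, M\"uyesser and Pokrovskiy (see~\cite[Section~4]{Mu}). What matters here is that the \emph{unused} edges also split into Hamilton cycles, whatever the matching. The tools in Section~\ref{sec:tools} adapt known arguments, which are credited there. Our reductions to the regular case are shortened forms of those in~\cite{GKO}. We do not treat digraphs, general robust expanders, or the algorithmic results of~\cite{GKO}.

After fixing notation in Section~\ref{sec:notation}, we prove the tools in Section~\ref{sec:tools} and the regular case in Section~\ref{sec:ham}. Sections~\ref{sec:cycles} and~\ref{sec:paths} deduce Theorems~\ref{thm:gnp} and~\ref{thm:quasi}.

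\section{Notation}\label{sec:notation}

From now on, graphs have no loops but may have double edges, unless they are called simple. Degrees $d_G(v)$ and the number of edges $e(G)$ are counted with multiplicity, and $N(v)$ is the set of neighbours of $v$. Thus $|N(v)|\ge d_G(v)/2$. Cycles in a decomposition have length at least three. We write $G\sm H$ for the graph obtained from $G$ by deleting the edges of $H$.

For $S,T\subseteq V(G)$, not necessarily disjoint, $e_G(S,T)$ is the number of pairs $(u,v)\in S\times T$ such that $u$ and $v$ are adjacent. We call $G$ \emph{$h$-joined} if there is an edge between any two disjoint sets of $h$ vertices.

Statements involving asymptotic notation concern a sequence of graphs whose order $n$ tends to infinity, and their conclusions are claimed for all large $n$. Error terms are uniform over all vertices and vertex sets. We call $G$ \emph{almost regular} if $\Delta(G)-\delta(G)=o(n)$. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability is $1-o(1)$.

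\section{Tools and preliminary results}\label{sec:tools}

\subsection{Quasirandomness}\label{subsec:quasi}

We call $G$ \emph{quasirandom} if there is a constant $0<\alpha<1$ such that every vertex has at least $\alpha n$ neighbours and
\begin{equation}\label{eq:quasi}
e_G(S,T)\ge\alpha|S||T|-o(n^2)\qquad\text{for all }S,T\subseteq V(G).
\end{equation}
Condition~\eqref{eq:quasi} implies that $G$ is $h$-joined whenever $h=\Omega(n)$. It survives adding edges, deleting $o(n^2)$ edges, and adding or deleting a vertex. So these operations preserve quasirandomness as long as the minimum degree remains $\Omega(n)$.

It suffices to prove the conclusions of Theorem~\ref{thm:quasi} for simple, almost regular, quasirandom graphs. Indeed, if the theorem fails for some $p$, then there is a sequence of counterexamples with $\eps,\eta\to0$ and $n\to\infty$. These are almost regular. Sharing $S\cap T$ evenly between $S$ and $T$ shows that $e_G(S,T)\ge p|S||T|/4-o(n^2)$ for all $S,T$. The case $S=T=V(G)$ then gives $\delta(G)\ge pn/4-o(n)$, so they are also quasirandom.

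The following lemma finds a Hamilton cycle close to a given linear forest. Its two rotations are those used by McDiarmid and Yolov~\cite{MY}.

\begin{lemma}\label{lem:ham}
Let $h\ge1$, and let $G$ be an $h$-joined graph on $n$ vertices in which every vertex has at least $2h$ neighbours. Then for every linear forest $F\subseteq G$, possibly empty, $G$ has a Hamilton cycle with at most $3(n-e(F))$ edges outside $F$.
\end{lemma}

\begin{proof}
Order $V(G)$ cyclically so that all edges of $F$ join consecutive vertices. Exactly $n-e(F)$ consecutive pairs are not edges of $F$. Call a non-adjacent consecutive pair a \emph{gap}. It suffices to show that we can remove any gap by a reordering which creates at most three new consecutive pairs, none of them gaps. Indeed, there are then at most $n-e(F)$ steps, and each increases the number of consecutive pairs outside $F$ by at most two.

Let the order be $v_1\dots v_n$, where $v_nv_1$ is a gap. Put $I:=\{i:v_i\in N(v_1)\}$ and $J:=\{j:v_j\in N(v_n)\}$, and let $i_0$ be the $h$th smallest element of $I$. Suppose that at least $h$ elements of $J$ are at least $i_0$. Since $G$ is $h$-joined, there is an edge $v_{i-1}v_{j+1}$ with $i\in I$, $j\in J$ and $i\le i_0\le j$. We use the order
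\[
v_1\dots v_{i-1}\;v_{j+1}\dots v_n\;v_jv_{j-1}\dots v_i.
\]
Otherwise at least $h$ elements of $J$ are less than $i_0$, while at least $h$ elements of $I$ are at least $i_0$. So there is an edge $v_{j+1}v_{i+1}$ with $i\in I$, $j\in J$ and $j<i_0\le i$. We use the order
\[
v_1\dots v_j\;v_nv_{n-1}\dots v_{i+1}\;v_{j+1}\dots v_i.\qedhere
\]
\end{proof}

\subsection{Probabilistic preliminaries}

We use Hoeffding's inequality~\cite{Ho} in the following form. If $X$ is a sum of at most $N$ independent random variables with values in $[0,2]$, then
\begin{equation}\label{eq:hoeffding}
\pr(|X-\ex X|\ge t)\le2e^{-t^2/(2N)}\qquad\text{for all }t>0.
\end{equation}

\begin{lemma}\label{lem:split}
Let $G$ be quasirandom and let $0<\rho<1$ be constant.
\begin{itemize}
\item[(i)] $G$ has a spanning subgraph $Q$ such that $Q$ and $G\sm Q$ are quasirandom and $d_Q(v)=\rho d_G(v)+o(n)$ for all $v$.
\item[(ii)] $V(G)$ has a partition $A,B$ with $|A|=\lfloor n/2\rfloor$ such that every vertex $v$ sends $d_G(v)/2+o(n)$ edges to each part.
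\end{itemize}
\end{lemma}

\begin{proof}
For (i), independently for each pair of vertices, put the edges between them into $Q$ with probability $\rho$. By~\eqref{eq:hoeffding} and a union bound, a.a.s.\ all degrees are within $n^{2/3}$ of their means, and all $4^n$ numbers $e_Q(S,T)$ are within $n^{5/3}$ of $\rho e_G(S,T)$. For (ii), fix $\lfloor n/2\rfloor$ disjoint pairs of vertices, form $A$ by picking one vertex from each pair at random, and apply~\eqref{eq:hoeffding}.
\end{proof}

\begin{lemma}\label{lem:gnp}
Let $0<p<1$ be constant. A.a.s.\ $G\sim\gnp$ is almost regular and quasirandom, satisfies $\Delta^*(G)=\Delta(G)$, and has a matching which covers exactly its vertices of odd degree.
\end{lemma}

\begin{proof}
The first two properties follow, with fixed error terms, from the proof of Lemma~\ref{lem:split}(i) applied to $K_n$. The third says that a.a.s.\ only one vertex has maximum degree, which is classical~\cite[Theorem~3.15]{Bo}.

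For the last we argue as in~\cite{GKO}. Given $v$, choose $z\ne v$ and expose $G-z$. With probability $1-e^{-\Omega(n)}$, this reveals at least $pn/2$ neighbours of $v$. Exposing the edges at $z$ then gives each of them odd degree with probability $p$ or $1-p$, independently. So by~\eqref{eq:hoeffding}, a.a.s.\ every vertex has $\Omega(n)$ neighbours in the set $U$ of odd degree vertices. By Lemma~\ref{lem:ham}, $G[U]$ has a Hamilton cycle. This contains a perfect matching, as $|U|$ is even.
\end{proof}

\subsection{Approximate decompositions and $1$-factorizations}

Approximate Hamilton decompositions of dense quasirandom graphs go back to Frieze and Krivelevich~\cite{FK}. We obtain one by applying Lemma~\ref{lem:ham} to almost spanning linear forests. To find the forests we use the labelling from the proof of Alon's bound on linear arboricity (see~\cite[Section~5.5]{AS}). Recall K\H{o}nig's theorem: a bipartite multigraph of maximum degree at most $q$ decomposes into $q$ matchings.

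\begin{lemma}\label{lem:approx}
Let $G$ be almost regular and quasirandom, and let $0<\gamma<1$ be constant. If $t=t(n)\ge0$ is an integer with $2t\le\delta(G)-\gamma n$, then $G$ has $t$ edge-disjoint Hamilton cycles whose removal leaves a quasirandom graph.
\end{lemma}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:split}(i) with $\rho=\gamma/4$, and put $G':=G\sm Q$. Then $G'$ is almost regular. Since $\Delta(G)\le2n$, we have $\Delta(G')\ge2t+\gamma n/2-o(n)$.

Let $s$ be the largest prime below $\log n$, and put $q:=\lceil\Delta(G')/s+n^{2/3}\rceil=o(n)$. Assign the vertices independently and uniformly to classes $U_x$, $x\in\mathbb Z_s$. By~\eqref{eq:hoeffding}, we can fix an outcome in which every vertex sends at most $q$ edges of $G'$ to each class. Split the edges of $G'$ between each two classes into $q$ matchings. For $1\le j\le(s-1)/2$ and $1\le c\le q$, the $c$th matchings between consecutive classes of the sequence
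\[
U_j,\ U_{2j},\ \dots,\ U_{(s-1)j}
\]
together form a linear forest. Any two classes other than $U_0$ are consecutive in exactly one of these sequences. So we obtain edge-disjoint linear forests $F_1,\dots,F_\ell$, where $\ell=q(s-1)/2=\Delta(G')/2+o(n)\ge t$. They cover all edges of $G'$ except those which lie inside a class or meet $U_0$, and there are at most $2qn=o(n^2)$ such edges. As $e(G')=\ell n+o(n^2)$, it follows that
\begin{equation}\label{eq:defect}
\sum_{i=1}^{t}(n-e(F_i))\le\sum_{i=1}^{\ell}(n-e(F_i))=o(n^2).
\end{equation}

For $i=1,\dots,t$ in turn, we choose a Hamilton cycle $H_i$ of
\[
G_i:=G\sm(H_1\cup\dots\cup H_{i-1}\cup F_{i+1}\cup\dots\cup F_t)
\]
with at most $3(n-e(F_i))$ edges outside $F_i$. To see that this is possible, note that $F_i\subseteq G_i$, because the earlier cycles avoid $F_i$. Also $\delta(G_i)\ge\delta(G)-2t\ge\gamma n$. The forests avoid $Q$, so by~\eqref{eq:defect} the graph $G_i$ contains all but $o(n^2)$ edges of $Q$, uniformly in $i$. Hence Lemma~\ref{lem:ham} applies with $h=\lfloor\gamma n/4\rfloor$. The same two estimates show that $G\sm(H_1\cup\dots\cup H_t)$ is quasirandom.
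\end{proof}

To find a $1$-factorization, we remove perfect matchings until the graph is bipartite. This strategy is due to Perkovi\'c and Reed~\cite{PR}, and Shan~\cite{Sh} used it for quasirandom graphs.

\begin{lemma}\label{lem:factor}
Every regular quasirandom graph $G$ of even order decomposes into perfect matchings.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $G$. Take $Q_0$ from Lemma~\ref{lem:split}(i) with $\rho=1/2$, and apply Lemma~\ref{lem:split}(ii) to $Q_0$ to obtain $A$ and $B$. Let $Q$ consist of the edges of $Q_0$ between $A$ and $B$. All degrees in $Q$ are $d/4+o(n)$, and $G\sm Q\supseteq G\sm Q_0$ is almost regular and quasirandom.

Remove as many edge-disjoint Hamilton cycles as possible from $G\sm Q$, split each into two perfect matchings, and call the remaining graph $L$. Since Lemma~\ref{lem:approx} holds for every constant $\gamma$, we have $r:=\Delta(L)+1=o(n)$. Since $L\cup Q$ is regular and $|A|=|B|$, we have $e(L[A])=e(L[B])$.

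Greedily split each of $L[A]$ and $L[B]$ into $2r$ matchings, and cut each matching into $\lceil\sqrt{n/r}\,\rceil$ nearly equal pieces. List the edges of $L[A]$ piece by piece, and do the same for $L[B]$. Cut both lists at every position where either list starts a new piece, and unite corresponding segments. This decomposes $L[A]\cup L[B]$ into $O(\sqrt{rn})=o(n)$ matchings. Each has $o(n)$ edges, and equally many in $A$ and in $B$.

We extend these matchings one at a time to perfect matchings, using distinct edges of $Q$. Let $A'\subseteq A$ and $B'\subseteq B$ be the sets missed by the current matching, so $|A'|=|B'|$. Let $Q'$ consist of the unused edges of $Q$ between them, and put $h:=\lfloor d/10\rfloor$. Only $o(n)$ edges at each vertex have been used. So every vertex of $Q'$ has at least $h$ neighbours, and $Q'$ has an edge between any $h$ vertices of $A'$ and any $h$ vertices of $B'$. Suppose that $S\subseteq A'$ satisfies $|N_{Q'}(S)|<|S|$, and put $T:=B'\sm N_{Q'}(S)$. Then $|S|>h$ and $|T|>|A'\sm S|\ge|N_{Q'}(T)|\ge h$, but no edge of $Q'$ joins $S$ to $T$. This is impossible, so $Q'$ has a perfect matching by Hall's theorem.

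After these perfect matchings are removed, what remains of $L\cup Q$ is regular and bipartite. K\H{o}nig's theorem completes the proof.
\end{proof}

\section{Hamilton decompositions}\label{sec:ham}

In this section we prove the regular case, which is the point at which~\cite{GKO} appeals to~\cite{KO13}.

\begin{theorem}\label{thm:hamdec}
Every regular quasirandom graph of even degree decomposes into Hamilton cycles.
\end{theorem}

Let $V$ be a set of $n\ge6$ vertices. If $n$ is odd, we fix a vertex $w\in V$ and put $V':=V\sm\{w\}$. If $n$ is even, we put $V':=V$, and everything said about $w$ should be ignored.

An \emph{absorber} on $V$ is a graph obtained as follows. Partition $V'$ into pairs $V_1,\dots,V_m$, with indices taken modulo $m$. For each $i$, join both vertices of $V_i$ to both vertices of $V_{i+1}$, and join the two vertices of $V_i$ by an edge, called a \emph{rung}. If $n$ is odd, replace any two of the rungs by paths of length two through $w$. In an absorber, $w$ has degree $4$ and all other vertices have degree $5$.

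A \emph{pairing} on $V$ is a graph in which $w$ has degree $2$ and all other vertices have degree $1$. For even $n$, this is just a perfect matching.

\begin{lemma}\label{lem:absorb}
The edge-disjoint union of an absorber $R$ and a pairing $M$ on $V$ decomposes into three Hamilton cycles.
\end{lemma}

\begin{proof}
Suppose first that $n$ is even. Each way of naming the vertices as $V_i=\{a_i,b_i\}$ defines a perfect matching $M':=\{b_ia_{i+1}:1\le i\le m\}$ of $R$. Choose the names so that the $2$-regular graph $M\cup M'$ has as few components as possible. If $a_i$ and $b_i$ were in different components, then exchanging their names would replace the edges $b_{i-1}a_i$, $b_ia_{i+1}$ by $b_{i-1}b_i$, $a_ia_{i+1}$, and so merge these components. Hence $a_i$, $b_i$ and $a_{i+1}$ lie in the same component for every $i$. Thus $M\cup M'$ is a Hamilton cycle.

Whatever the names, $R\sm M'$ is the union of the two Hamilton cycles
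\begin{align*}
H_1&:=a_1a_2\dots a_m\,b_mb_{m-1}\dots b_1\,a_1,\\
H_2&:=a_1\,b_2a_2\,b_3a_3\dots b_{m-1}a_{m-1}\,b_m\,b_1\,a_m\,a_1.
\end{align*}
Indeed, $H_1$ consists of the edges $a_ia_{i+1}$ and $b_ib_{i+1}$ with $1\le i<m$, and the rungs of $V_1$ and $V_m$. The cycle $H_2$ consists of $a_ma_1$, $b_mb_1$, all edges $a_ib_{i+1}$, and the other rungs.

If $n$ is odd, rotate and reflect the indices so that the replaced rungs are those of $V_1$ and of some $V_j$ with $1<j<m$. Regard their two paths through $w$, and the path of $M$ through $w$, as single edges, and apply the even case. Each of $M\cup M'$, $H_1$ and $H_2$ contains exactly one of these three edges, so each gives a Hamilton cycle on $V$.
\end{proof}

To find an absorber in a graph, we choose a random perfect matching as the set of rungs and order the rungs by Lemma~\ref{lem:ham}. Call two pairs of vertices \emph{linked} if both vertices of one pair are adjacent to both vertices of the other.

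\begin{lemma}\label{lem:embed}
Every quasirandom graph $G$ on $V$ contains an absorber on $V$.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple. Given $v$, let $S$ be the set of vertices which have fewer than $\alpha^2n/2$ neighbours in $N(v)$. Then~\eqref{eq:quasi} with $T=N(v)$ gives $|S|=o(n)$. So the edges lying in fewer than $\alpha^2n/2$ triangles form a graph of maximum degree $o(n)$. After deleting them and decreasing $\alpha$, we may assume that every set in
\[
\cS:=\{N(v):v\in V\}\cup\{N(u)\cap N(v):uv\in E(G)\}
\]
has size at least $\alpha n$.

Put $\beta:=\alpha^4/150$ and $h:=\lceil\beta n\rceil$. Build a random matching $P$ in $G[V']$ as follows. While more than $h$ vertices of $V'$ are uncovered, add a uniformly random edge between two of them. By~\eqref{eq:quasi}, there are at least $\alpha\beta^2n^2/3$ choices at each step. We claim that with positive probability both of the following hold.
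\begin{itemize}
\item[(a)] For all $S,T\in\cS$, at least $5h$ edges of $P$ have one end in $S$ and the other in $T$.
\item[(b)] For any two disjoint sets of $h$ edges of $P$, some edge of the first set is linked to some edge of the second.
\end{itemize}

Fix $S,T\in\cS$. In each of the first $\lfloor\alpha n/5\rfloor$ steps, both sets contain at least $\alpha n/2$ uncovered vertices of $V'$. So by~\eqref{eq:quasi}, whatever happened before, the new edge joins $S$ to $T$ with probability at least $\alpha^3/5$. The number of such edges therefore dominates a binomial variable of mean $(6+o(1))h$. By~\eqref{eq:hoeffding} and a union bound, (a) holds a.a.s.

For (b), let $r$ be a large constant. Given a sequence $(x_1,\dots,x_{4r})\in V^{4r}$, write $f_i:=\{x_{2i-1},x_{2i}\}$. Call the sequence \emph{bad} if there are no $i\le r<j$ such that $f_i$ and $f_j$ are linked. Choose a sequence uniformly at random. Let $a\ne b$, and let $\cE$ be an event determined by the adjacencies between the terms, not including that between $x_a$ and $x_b$. Then
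\begin{equation}\label{eq:count}
\pr(\cE\text{ and }x_ax_b\in E(G))\ge\alpha\pr(\cE)-o(1).
\end{equation}
Indeed, once the other terms are fixed, their neighbourhoods cut $V$ into at most $2^{4r}$ parts. Whether $\cE$ holds depends only on the parts containing $x_a$ and $x_b$, and we apply~\eqref{eq:quasi} to each pair of parts.

Now go through the $r^2$ pairs $(i,j)$ with $i\le r<j$, and let $\cE$ be the event that no earlier pair was linked. By four applications of~\eqref{eq:count}, the probability that $\cE$ holds and $f_i,f_j$ are linked is at least $\alpha^4\pr(\cE)-o(1)$. Hence the proportion $\pi$ of bad sequences is at most $(1-\alpha^4)^{r^2}+o(1)$.

Let $X$ count the bad sequences for which $f_1,\dots,f_{2r}$ are distinct edges of $P$. Summing over the steps at which they might be chosen, we see that $2r$ given distinct edges all lie in $P$ with probability at most $(3/(\alpha\beta^2n))^{2r}$. So $\ex X\le\pi(3n/(\alpha\beta^2))^{2r}$. If (b) fails, then $X\ge(h-r)^{2r}\ge(\beta n/2)^{2r}$. By Markov's inequality, this has probability at most
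\[
\Big(\frac{6}{\alpha\beta^3}\Big)^{2r}(1-\alpha^4)^{r^2}+o(1),
\]
which is less than $1/2$ if $r$ is large enough. This proves the claim.

Fix $P$ satisfying (a) and (b), and pair up the uncovered vertices of $V'$. For each of these at most $h/2$ pairs $u,v$, use (a) to choose a different edge $xy\in P$ with $x\in N(u)$ and $y\in N(v)$, and replace it by $ux$ and $vy$. This gives a perfect matching $P'$ of $G[V']$ with $|P\sm P'|\le h/2$ and $|P'\sm P|\le h$.

Let $\Gamma$ be the graph with vertex set $P'$ in which linked edges are adjacent. By (a) with $S=T=N(u)\cap N(v)$, each $uv\in P'$ has at least $4h$ neighbours in $\Gamma$. By (b), $\Gamma$ is $2h$-joined. So Lemma~\ref{lem:ham} gives a Hamilton cycle $V_1\dots V_m$ of $\Gamma$. If $n$ is odd, then by (a) at least two of the pairs $V_i$ lie in $N(w)$. Thus $G$ contains an absorber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hamdec}]
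Let $G$ be quasirandom and $d$-regular, with $d$ even. Take $Q$ from Lemma~\ref{lem:split}(i) with $\rho=1/2$, and let $R_1,\dots,R_k$ be a maximal family of edge-disjoint absorbers on $V(G)$ contained in $Q$. Then $k=\Omega(n)$. Otherwise $k=o(n)$ along a subsequence, on which $Q\sm(R_1\cup\dots\cup R_k)$ is quasirandom, and Lemma~\ref{lem:embed} contradicts maximality. Also $5k\le d/2+o(n)$, so $t:=d/2-3k$ is a positive integer.

The graph $G':=G\sm(R_1\cup\dots\cup R_k)$ contains $G\sm Q$, so it is quasirandom. In $G'$, the vertex $w$ has degree $2t+2k$ and all others have degree $2t+k$. Set aside any $k$ edges at $w$, so that all degrees lie between $2t+k-2$ and $2t+k$. Remove $t$ Hamilton cycles by Lemma~\ref{lem:approx}, and then put these $k$ edges back. We are left with a quasirandom graph $L$ in which $w$ has degree $2k$ and all other vertices have degree $k$.

If $n$ is odd, split $w$ into two vertices, giving $k$ of its edges to each. In either case we now have a $k$-regular quasirandom graph of even order, which decomposes into $k$ perfect matchings by Lemma~\ref{lem:factor}. Hence $L$ decomposes into pairings $M_1,\dots,M_k$. By Lemma~\ref{lem:absorb}, each $R_i\cup M_i$ decomposes into three Hamilton cycles. Together with the $t$ earlier cycles, these decompose $G$.
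\end{proof}

\section{Cycle decompositions}\label{sec:cycles}

The next result gives Theorem~\ref{thm:quasi}(i). As in~\cite{GKO}, we make the graph regular by removing a few cycles, each of which contains one half of a random partition.

\begin{theorem}\label{thm:cycles}
Every almost regular quasirandom graph $G$ whose degrees are all even decomposes into $\Delta(G)/2$ cycles.
\end{theorem}

\begin{proof}
Write $V:=V(G)$, $\Delta:=\Delta(G)$ and $\ell:=(\Delta-\delta(G))/2=o(n)$. Take $A,B$ from Lemma~\ref{lem:split}(ii). For $j=1,\dots,\ell$, let $X_j:=\{v:d_G(v)\le\Delta-2j\}$, and remove one cycle with vertex set $V\sm(X_j\cap A)$ and one with vertex set $V\sm(X_j\cap B)$. Each of these sets contains $A$ or $B$, and only $o(n)$ edges are ever removed at a vertex. So Lemma~\ref{lem:ham} with $h=\lfloor\delta(G)/10\rfloor$ provides all these cycles.

A vertex $v$ is missed by exactly $(\Delta-d_G(v))/2$ of the $2\ell$ cycles. So the remaining graph is $(\Delta-4\ell)$-regular. It is still quasirandom, and Theorem~\ref{thm:hamdec} decomposes it into $\Delta/2-2\ell$ cycles.
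\end{proof}

\section{Path decompositions}\label{sec:paths}

Following~\cite{GKO}, we turn cycles into paths by means of a new vertex. Since double edges are allowed, one construction deals with both paths and linear forests.

\begin{theorem}\label{thm:paths}
Let $G$ be simple, almost regular and quasirandom. Put $k:=\lceil\Delta^*(G)/2\rceil$ and $s:=\odd(G)/2$. Then $G$ decomposes into $k$ linear forests, and also into $\max\{s,k\}$ paths.
\end{theorem}

\begin{proof}
We form a graph $G^+$ from $G$ by adding a vertex $z$ and the following edges.

\smallskip
\noindent\textbf{Case 1:} $s\ge k$. Join $z$ to $2k$ vertices of odd degree. Pair up the other vertices of odd degree by a matching of $s-k$ new edges, which may be parallel to edges of $G$.

\smallskip
\noindent\textbf{Case 2:} $s<k$. Join $z$ to all vertices of odd degree. Join it by double edges to $k-s$ vertices whose degrees in $G$ are even and less than $\Delta^*(G)$. There are enough such vertices. Indeed, as $\Delta(G)\le n-1$, at least $\Delta^*(G)$ vertices have degree less than $\Delta^*(G)$. At least $\Delta^*(G)-2s\ge2(k-s)-1\ge k-s$ of them have even degree.

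\smallskip
In both cases $G^+$ is almost regular and quasirandom, all its degrees are even, and $d_{G^+}(z)=\Delta(G^+)=2k$. By Theorem~\ref{thm:cycles}, it decomposes into $k$ cycles, each of which must contain $z$. Deleting $z$ leaves $k$ paths, and in Case~2 these decompose $G$. In Case~1 we also delete the $s-k$ new edges. This decomposes $G$ into $k$ linear forests with at most $s$ non-trivial paths in total. There are exactly $s$ such paths, since every vertex of odd degree is an end of one.
\end{proof}

By the reduction in Section~\ref{subsec:quasi}, Theorems~\ref{thm:cycles} and~\ref{thm:paths} prove Theorem~\ref{thm:quasi}.

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
We may assume that $G$ has the properties in Lemma~\ref{lem:gnp}. As $\Delta^*(G)=\Delta(G)$, Theorem~\ref{thm:paths} gives (ii) and (iii). Let $M$ be a matching of $G$ which covers exactly the vertices of odd degree. Then $G\sm M$ is almost regular and quasirandom, all its degrees are even, and its maximum degree is $2\lfloor\Delta(G)/2\rfloor$. So Theorem~\ref{thm:cycles} gives (i).
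\end{proof}

\end{document}
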